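\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{Reliable growth beyond distance $n\log n$ implies runaway growth\\ in noncooperative tile systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a temperature-1 tile assembly system, not necessarily directed, and let $m$ be the number of tile types plus the size of the seed. We show that if a path contained in every terminal assembly gets farther than $Cm\log m$ from the seed, where $C$ is an absolute constant, then the system can grow an infinite, ultimately periodic path.

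Consequently, if a system with $n$ tile types and a single seed tile has only finite terminal assemblies, then a path common to all of them has diameter $O(n\log n)$. This matches a construction of Meunier and Regnault (\emph{DNA 2019}). The best previous upper bound was $n^{O(n)}$, due to Meunier, Regnault and Woods (\emph{STOC 2020}), who left the gap as an open problem.
\end{abstract}

\section{Introduction}

In the abstract Tile Assembly Model~\cite{Win}, a structure grows from a seed by the attachment of square tiles with matching glues. At \emph{temperature 1}, also called the \emph{noncooperative} model, one matching side is enough for a tile to attach. A basic measure of a system is how large a structure it builds compared with its number $n$ of tile types~\cite{RW}. At temperature 2, tile systems simulate Turing machines, so a few types can be reused a vast number of times before growth stops. At temperature 1, a repeated tile type threatens to repeat forever, and such systems have long been expected to be much weaker~\cite{DPS}.

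Some reuse is nevertheless possible. Call a path of tiles \emph{reliable} if it appears in every terminal assembly, and \emph{fragile} otherwise. Meunier~\cite{Meu} found systems whose terminal assemblies are all finite and all have diameter larger than $n$. Meunier and Regnault~\cite{MR19} then constructed systems whose terminal assemblies are all finite and which have a reliable path of width $\Theta(n\log n)$. Such paths are known as \emph{efficient paths}.

In the other direction, Meunier, Regnault and Woods~\cite{MRW}, building on~\cite{MR13,MW}, proved that a path of width or height at least $(8n)^{4n+1}(5|\sigma|+6)$, where $\sigma$ is the seed, is either fragile or \emph{pumpable}: one of its segments can be repeated forever. They posed the problem of reducing the gap between $n\log n$ and this bound. Ivanov and Regnault~\cite{IR} recently proved a linear bound for \emph{directed} systems, those with a unique terminal assembly, when that assembly is finite. The systems of~\cite{MR19} are not directed, and for general systems the gap remained.

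Our main theorem, Theorem~\ref{thm:main}, shows that a reliable path reaching distance $Cm\log m$, where $m=n+|\sigma|$, forces the system to produce an infinite, ultimately periodic path. It follows at once that the efficient paths of~\cite{MR19} are optimal up to a constant factor. Together with~\cite{IR}, this shows that giving up directedness gains a factor of $\Theta(\log n)$ and no more.

Our conclusion differs from that of~\cite{MRW} in one respect. The periodic path we find need not be obtained by repeating a segment of the given path in place, and we do not determine the threshold for pumpability in that stricter sense. The difference disappears for systems whose terminal assemblies are finite, since they have no infinite path of any kind.

The central idea comes from Chen, Doty, Ma\v{n}uch, Rafiey and Stacho~\cite{CDMRS}, who showed that in the hierarchical model an assembly that consistently overlaps a translation of itself causes runaway growth. As they point out, this is false in the seeded model. We show that it becomes true far from the seed along a path that never retreats much (Lemma~\ref{lem:overlap}). A translated copy of a reliable path that has separated from the original can therefore never return to it: a disagreement would contradict reliability, and an agreement would cause runaway growth. This forces the distances between successive copies to shrink geometrically, which is the source of the logarithm.

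We also use several ideas from earlier work on temperature 1: glues visible from the north and the cuts of the plane that they define~\cite{MR13,MW}, and paths that can grow at two such glues at once~\cite{MR13,MRW}. Lemma~\ref{lem:start} is a version of the lemmas on U-turns near the seed in~\cite{MR13,IR}.

\section{Informal definition of the noncooperative tile assembly model}

A formal definition is given in Section~\ref{sec:formal}.

A system $\calT=(T,\sigma,1)$ has a finite set $T$ of tile types and a finite seed $\sigma$, connected by bonds. A \emph{tile} is a type together with a position in $\Z^2$, and $x(p)$ is the column of tile $p$. Two sets of tiles \emph{agree} if they have the same type at every common position. An assembly is \emph{producible} if it contains $\sigma$ and is connected by bonds.

A \emph{path} is a sequence of tiles at distinct positions, each bound to the next. We identify it with the polygonal curve through these positions. It is \emph{producible} if it avoids $\sigma$ and its first tile binds to $\sigma$. We write $P[..p]$ for the prefix of $P$ ending at tile $p$, and $P+u$ for the translation of $P$ by $u=(u_x,u_y)$. As a subset of the plane, $\sigma\cup P$ consists of the tiles and bonds of $\sigma$, the curve $P$, and one bond joining them. Every producible assembly grows into a terminal one, so \emph{a reliable path agrees with every producible assembly}.

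An infinite path $p_0,p_1,\dots$ is \emph{ultimately periodic} if there are $\ell\geq1$ and a vector $v$ with $p_{i+\ell}=p_i+v$ for all large $i$. We say that $\calT$ \emph{runs away} if such a path is producible.

If some infinite producible path stays in a vertical strip, then $\calT$ runs away. This is the standard window argument~\cite{MPSTWW}. Say the path tends north. Choose two rows, above the seed and the first tile, in which it has the same tiles and incident edges, and repeat the band between them forever. Every tile except the first still has two incident edges. So the first tile starts an infinite path, which eventually stays in the periodic part and is periodic there.

\section{Main result}

Put $n=|T|$ and $m=n+|\sigma|$. In Sections~\ref{sec:fences}--\ref{sec:translations} we assume that
\begin{quote}
$\calT$ does not run away, $P$ is a reliable producible path, and the last tile $z$ of $P$ lies strictly east of all other tiles of $\sigma\cup P$.
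\end{quote}
Section~\ref{sec:fences} proves a theorem about paths that cut the plane from north to south (Theorem~\ref{thm:fence}). Section~\ref{sec:retreats} uses it to show that $P$ never retreats west by more than $50m$ columns (Theorem~\ref{thm:retreat}). Section~\ref{sec:translations} then bounds the width of $P$ in terms of its height (Theorem~\ref{thm:translations}), and Section~\ref{sec:main} deduces the main theorem.

Here is the intuition, starting from the end. Among any $n+1$ columns, a tile type repeats along the top of $P$. This lets a translated copy of the rest of $P$ branch off above $P$, and in the same way a copy branches off below. A copy running below $P$ has the same branching points as $P$, so later branchings can move it back up. Since it can never reach $P$, its offset exceeds the sum of the next two upward offsets. Thus the offsets halve every $O(m)$ columns, which can happen only logarithmically often.

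The bound on retreats ensures that earlier parts of $P$ cannot block any of this. To prove it, we sweep along $P$ one column at a time, keeping a region in which growth is safe. When a tile type repeats, we intersect the two corresponding regions. The region therefore extends farther behind the sweep only when a new type appears, and so it cannot contain a long retreat.

\subsection{A theorem about fences}\label{sec:fences}

\begin{definition}
The \emph{gate} of a tile $a$ is the point half a unit west of it. The \emph{ray of $a$} is the closed vertical ray going north from its gate. For a path $F$ with first tile $a$, let $\widehat F$ be the curve that comes down the ray of $a$, goes to $a$, follows $F$, and leaves the last tile along a vertical \emph{south ray}. If $\widehat F$ is simple, $F$ is a \emph{fence}, and $E(F)$ denotes the closure of the east side of $\widehat F$. The \emph{depth} of $F$ is $x(a)-\min x(F)$.
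\end{definition}

The east side is on the left as we travel along $\widehat F$. Every point outside the interior of $E(F)$ has $x\leq\max x(F)$. If $\widehat G\subseteq E(F)$ for a fence $G$, then $E(G)\subseteq E(F)$.

For $x(a)<c\leq\max x(F)$, let $F^c$ be the part of $F$ after its highest crossing of the line $x=c-\frac12$. We call these paths, and $F$ itself, the \emph{tails} of $F$.

\begin{lemma}\label{lem:tail}
This highest crossing is eastward, $F^c$ is a fence, and $E(F^c)\subseteq E(F)$. The part of $\widehat F$ before the crossing is disjoint from $E(F^c)$.
\end{lemma}

\begin{proof}
The open ray above the crossing misses $\widehat F$ and lies on its east side. Hence the crossing is eastward, and $\widehat{F^c}$ is a simple curve in $E(F)$. The earlier part of $\widehat F$ is connected, misses this curve, and contains points far to the north on its west side.
\end{proof}

We use the grid with vertex set $\frac12\Z\times\Z$, whose faces we call \emph{cells}. A \emph{region} is the closure of one side of a simple curve in this grid that is closed or infinite in both directions.

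\begin{lemma}\label{lem:meet}
Let $U,V$ be regions whose complements intersect, and let $e$ be a grid edge with exactly one adjacent cell in $U\cap V$. There is a region $W\subseteq U\cap V$ with $e\subseteq\partial W\subseteq\partial U\cup\partial V$.
\end{lemma}

\begin{proof}
The edges with exactly one adjacent cell in $U\cap V$ form a graph with even degrees. Hence $e$ lies on a cycle or a two-way infinite simple path of this graph. That curve lies in $U\cap V$ and in $\partial U\cup\partial V$. The complement of $U\cap V$ is connected, so it lies on one side of the curve. Let $W$ be the closure of the other side.
\end{proof}

A fence $Q$ is \emph{supported} if it is a subpath of $P$, read in either direction, and its first tile binds to a producible assembly disjoint from $E(Q)$. In that case every path that starts with this tile and stays in $E(Q)$ can be grown, so it agrees with $P$.

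\begin{theorem}\label{thm:fence}
Let $Q$ be a supported fence of depth at most $r$, whose south ray $S$ lies in column $x^*$. Put $\lambda=r+n$. There is a fence $G$ with the same first tile as $Q$ such that $\widehat G\subseteq E(Q)$, the last tile of $G$ lies on $S$, and every tail of $G$ has depth at most $\lambda$. Consequently
\[
\max x(Q)\leq\max x(G)\leq x^*+\lambda .
\]
\end{theorem}

The proof does not use the assumption on $z$, so the theorem also holds after any reflection.

\begin{proof}
The first inequality follows from $E(G)\subseteq E(Q)$, and the second from the depth of the tail that starts in column $\max x(G)$. It remains to construct $G$. Let $a_0$ be the first tile of $Q$.

\step{Rooms.}
A \emph{room} is a pair $(a,U)$ of a tile and a region such that $\partial U$ contains the lowest edge of the ray of $a$ and the segment from the gate to $a$, and no cell touching that ray from the west lies in $U$. A path in $U$ therefore cannot cross the ray. The \emph{depth} of the room is $x(a)$ minus the least column of a point of $U\cap\Z^2$.

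A room is \emph{rooted} if it is the last of a sequence of rooms $(a_0,U_0),\dots,(a_\ell,U_\ell)$, all of depth at most $\lambda$, such that:
\begin{itemize}
\item $E(Q)\supseteq U_0\supseteq\dots\supseteq U_\ell$ and $x(a_{i+1})=x(a_i)+1$;
\item some path in $U_i$, called a \emph{link}, goes from $a_i$ to $a_{i+1}$ and enters $a_{i+1}$ through its gate. Before that gate it avoids $U_{i+1}$, the ray of $a_{i+1}$, and $S$.
\end{itemize}
An \emph{origin} of $(a,U)$ is a vector $u$ such that $(a-u,U-u)$ is rooted. If $u$ is an origin, then $U\subseteq E(Q)+u$. Moreover, every path from $a$ in $U$ agrees with $Q+u$, because the links followed by its translation by $-u$ form a path from $a_0$ in $E(Q)$.

An \emph{exit} is a point of $U$ on $S+u$ for some origin $u$. An \emph{inner path} is a path from $a$ in $U$ that contains no exit. The room is \emph{good} if:
\begin{enumerate}
\item[(G1)] its depth is at most $\lambda$;
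\item[(G2)] apart from the ray of $a$, the boundary $\partial U$ is covered by finitely many curves $\widehat Q+u$ with their north rays removed, where each $u$ is an origin;
\item[(G3)] no inner path contains a tile joined by a horizontal grid edge of $\partial U$ to a point of the ray of $a$ above the gate.
\end{enumerate}
Goodness is invariant under translation, every good room has an origin, and $(a_0,E(Q))$ is good.

\step{Following a wall.}
Remove the exits and the ray of $a$ from the boundary of a good room. By (G2) the remaining components are bounded arcs, which we call \emph{walls}. The \emph{first wall} is the one that starts at the gate.

Suppose an inner path meets a wall, and cut it at its first tile on that wall. We claim that it can be continued along the wall, in either direction, until it ends at an exit. The only exception is the first wall followed backwards, which ends at the gate. Indeed, the next boundary edge after the current tile lies on $\widehat Q+u$ for some origin $u$, and not on $S+u$. The current tile agrees with $Q+u$. Apart from the exception, (G3) shows that this edge does not end on the ray of $a$. Off that ray, $\partial U$ has no corner on a half-integer vertical line. So the boundary follows a full bond of $Q+u$, which supplies the next tile.

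An inner path followed by an exit is a fence, since no earlier tile lies on the relevant ray $S+u$. In particular, following the first wall from $a$ gives a fence, the \emph{first fence} of the room. (If $a$ is an exit, this fence is the single tile $a$.) Call the room \emph{final} if its first fence has no tile east of $a$.

\step{Merging.}
Let $(a,U)$ and $(a,V)$ be good. Apply Lemma~\ref{lem:meet} to the lowest edge of the ray of $a$, obtaining a room $(a,W)$ with $W\subseteq U\cap V$. Shrinking a rooted room leaves it rooted, so the origins of both rooms are origins of the new one. Hence its inner paths are inner paths of both, and it is good.

\step{Advancing.}
Let $(a,U)$ be good, not final, and of depth less than $\lambda$. We construct a good room $(a',U')$ with $U'\subseteq U$ and $x(a')=x(a)+1$, together with a link from $a$ to $a'$.

Let $L$ be the line $x=x(a)+\frac12$. A \emph{candidate} is a fence consisting of an inner path followed by an exit, such that it crosses $L$, it follows $\partial U$ from its highest crossing of $L$ onward, and $U$ lies above that crossing. The first fence is a candidate, because $U$ is on its left. Choose a candidate $F$ whose highest crossing $g'$ of $L$ is as high as possible; by (G2) there are only finitely many possible heights. Let $F'$ be its tail after $g'$, with first tile $a'$. Lemma~\ref{lem:meet}, applied to $U$, $E(F')$ and the edge above $g'$, gives a room $(a',U')$ of depth at most $\lambda$.

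By Lemma~\ref{lem:tail}, the part of $F$ up to $a'$ serves as a link for every origin of $(a,U)$. These origins are therefore origins of $(a',U')$. The ray of $a$ misses $E(F')$, so (G2) holds for the new room. Also, the link followed by an inner path of $U'$ is an inner path of $U$.

Suppose (G3) fails for $U'$. The offending edge is not on $\widehat{F'}$, so it is on $\partial U$. Thus some inner path of $U$ that does not cross $L$ above $g'$ meets a wall $\Sigma$ of $U$ that does. Let $g''$ be the highest point of $\Sigma$ on $L$. By the choice of $F$, the wall $\Sigma$ is not the first wall, so both of its ends are exits. Cut the inner path at its first tile on $\Sigma$, and follow $\Sigma$ through $g''$ to an exit. This gives a fence whose highest crossing of $L$ is $g''$.

We check that $U$ lies above $g''$. Take $\Sigma$ and the south rays from its two ends, counting edges modulo 2. This graph has even degrees, so the cells can be two-colored with the color changing exactly across its edges. None of its edges is interior to $U$, so all cells of $U$ have one color. The graph misses the ray of $a$, so this is the color of the far north. The cells just above $g''$ also have that color, and those just below do not. Hence $U$ lies above $g''$. We have found a higher candidate, a contradiction. So $(a',U')$ is good.

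\step{A final room exists.}
Put $N=\max x(Q)-x(a_0)$. For every origin $u$ of $(a,U)$, the path $Q+u$ lies in $x\leq x(a)+N$. So does the tail $F'$ above, and by Lemma~\ref{lem:tail} the link lies in the columns from $x(a)-\lambda$ to $x(a)+N$.

Call a path from $a$ in $U$ \emph{short} if it stays in $x\leq x(a)+2N+\lambda$. A good room has finitely many short paths. Otherwise K\"onig's lemma, after translation by an origin, would give an infinite producible path in a vertical strip. For each tile type that has a good room, choose one with the fewest short paths and, subject to that, the least depth. Call it the \emph{standard} room of that type. By merging, its short paths are short paths of every good room with the same tile, and its depth is the least among those rooms.

Start with the standard room at $a_0$, which has depth at most $r$. Advance, pass to the standard room at the new tile, and repeat, always advancing from a given type in the same way. Each step increases the depth by at most one. If none of the first $n$ rooms is final, then a type repeats within $n$ steps, and the process continues periodically forever. Let $\pi_0,\pi_1,\dots$ be its links.

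By induction on $i\leq N+\lambda$, the concatenation $\pi_j\cdots\pi_{j+i}$ is a short path in the $j$th standard room, for every $j$. Indeed, $\pi_{j+1}\cdots\pi_{j+i}$ is short in the next standard room, so it lies in the room obtained by advancing. That room is contained in the $j$th room, and $\pi_j$ avoids it until its gate. In particular, $\pi_0\cdots\pi_{N+\lambda}$ lies in $E(Q)$. For $i>N+\lambda$, the link $\pi_{j+i}$ lies strictly east of $\pi_j$ and of $Q$. Hence $\pi_0\pi_1\cdots$ is an ultimately periodic path from $a_0$ in $E(Q)$, and $\calT$ runs away. This contradiction shows that some good room is final.

\step{The fence $G$.}
The first fence of a final room ends on $S+u$ for some origin $u$. Translate by $-u$, and let $G$ consist of the links of a sequence $(a_0,U_0),\dots,(a_\ell,U_\ell)$ that roots the room, followed by this fence. Then $G$ lies in $E(Q)$ and meets $S$ only in its last tile. Its suffix $G_i$ from $a_i$ lies in $U_i$, so it is a fence of depth at most $\lambda$. Neither the $i$th link nor $G_{i+1}$ crosses the ray of $a_{i+1}$ above the gate, so $G_{i+1}$ is a tail of $G_i$. Finally, $G_\ell$ has no tile east of $a_\ell$. By Lemma~\ref{lem:tail}, the tails of $G$ are exactly $G_0,\dots,G_\ell$.
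\end{proof}

\subsection{A theorem about retreats}\label{sec:retreats}

Supported fences arise as follows. Let $y$ be a tile of $P$ that is lowest in its column in $\sigma\cup P[..y]$. Take the highest edge of $P[..y]$ crossing a line $x=c-\frac12$, where $c\geq\max x(\sigma)+2$. The curve that comes down to the midpoint of this edge, follows $P$ to $y$, and then goes south is simple. The earlier part of $\sigma\cup P$ is connected and misses the curve. If the edge is traversed eastward, the earlier part is on the west side, and we have a supported fence. Otherwise it is on the east side, and we have the mirror image of a supported fence.

A tile of $P$ is an \emph{east record} if it is strictly east of $\sigma$ and of all earlier tiles. \emph{West records} are defined symmetrically.

\begin{lemma}\label{lem:start}
If an east record $p$ is followed later by a west record, then $x(p)\leq\max x(\sigma)+2n+2$. The mirror statement also holds.
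\end{lemma}

\begin{proof}
We may assume that the next record after $p$ is a west record $q$. Put $c=\max x(\sigma)+n+2$, and assume $x(p)\geq c$. Consider the highest and lowest edges of $P[..q]$ on the line $x=c-\frac12$.

Suppose both come after $p$. The part of $P$ between their midpoints, extended north and south by vertical rays, is a simple curve within the columns from $x(q)+1$ to $x(p)$. It misses the connected set $\sigma\cup P[..p]$, which has tiles in both of these extreme columns. This is impossible. By symmetry we may therefore assume that the highest edge comes before $p$.

If that edge is westward, apply the mirror image of Theorem~\ref{thm:fence} to the part of $P$ from it to $p$. This part lies in $x\geq c-1-n>\max x(\sigma)$, although the seed is on its east side, a contradiction. So the edge is eastward. The fence from it to $q$ has depth $c-x(q)$, and Theorem~\ref{thm:fence} gives $x(p)\leq c+n$.
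\end{proof}

From now on we choose coordinates so that $\max x(\sigma)=-2n-3$. Then $P$ sets no west record after reaching column $0$. Since $z$ is an east record, all of $P$ lies in $x\geq\min x(\sigma)-2n-2\geq-5m$.

\begin{lemma}\label{lem:visible}
\begin{enumerate}
\item[(a)] In the construction at the start of this section, if $c\geq0$, then the highest edge is eastward. Hence it starts a supported fence.
\item[(b)] If $y$ is the lowest or highest tile of $P$ in its column and $x(y)\geq0$, then $P[..y]$ lies in $x\leq x(y)+6m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the edge were westward, the earlier part of $\sigma\cup P$ would be on the east side of the curve. The curve would then reach strictly farther west than that part, giving a west record after a visit to column $0$. This proves (a). For (b), assume by symmetry that $y$ is lowest, and take $c=0$. The fence has depth at most $5m$ and the earlier tiles are on its west side, so Theorem~\ref{thm:fence} gives the bound.
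\end{proof}

Part (b) bounds retreats whose ends are visible from the north or south. A retreat may also be hidden between other parts of $P$. To bound it, we use the fence $G$ of Theorem~\ref{thm:fence} as a shortcut that reaches the retreat without growing the parts that hide it.

\begin{theorem}\label{thm:retreat}
Put $R=50m$. If $p$ precedes $q$ on $P$, then $x(q)\geq x(p)-R$.
\end{theorem}

\begin{proof}
Suppose not. Then $x(p)>45m$. Put $x^*=x(p)-30m$ and $c=x^*-7m$. Let $y$ be the lowest tile of $P$ in column $x^*$, and let $Q$ be the supported fence from the highest edge of $P[..y]$ on $x=-\frac12$ to $y$. Take $G$ from Theorem~\ref{thm:fence}. Its tail $G^c$ lies in the columns from $x^*-13m>0$ to $x^*+6m$.

We first show that $P$ meets $\widehat{G^c}$ only at tiles of $G^c$ or on edges incident to them. The south ray contains no other tile of $P$, by the choice of $y$. The open north ray lies in the interior of $E(G)\subseteq E(Q)$, so it misses $P[..y]$. It thus suffices to show that the highest edge of $P$ on $x=c-\frac12$ belongs to $P[..y]$. This edge starts a supported fence ending at $z$. Earlier tiles lie outside the east side of that fence, so none of them is the highest tile of $P$ in column $c$. By Lemma~\ref{lem:visible}(b), that highest tile precedes $y$, since $c+6m<x^*$. Hence so does the edge.

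Let $A$ be the producible assembly consisting of $\sigma$, the part of $P$ before $Q$, and $G$. It lies in $x\leq x^*+6m$. Let $Y$ be the maximal subpath of $P$ that contains $p$ and uses no position of $A$. It misses $\widehat{G^c}$, so it stays on the east side of that curve, and in particular in $x\geq x^*-13m$. Thus $Y$ contains neither $q$ nor the first tile of $P$. Since $A$ agrees with $P$, both ends of $Y$ bind to $A$.

Put $d=x^*+7m$. Let $F$ be the part of $Y$ from its highest edge on $x=d-\frac12$ to its lowest tile in column $d$, read in that order. Extend it north from the midpoint of that edge and south from that tile. The rest of $A\cup Y$ is connected, misses the resulting curve, and contains the seed, so it lies on the west side. Hence $F$ is a supported fence, of depth at most $20m$. Theorem~\ref{thm:fence} now gives
\[
x(p)\leq\max x(F)\leq d+20m+n\leq x^*+28m,
\]
contradicting $x(p)=x^*+30m$.
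\end{proof}

\subsection{A theorem about translations}\label{sec:translations}

We use Theorem~\ref{thm:retreat} constantly in the following form: the tiles of $P$ after $p$ lie in $x\geq x(p)-R$, and those before $p$ lie in $x\leq x(p)+R$. We also need the following form of the universal chord theorem (compare~\cite{Hopf}).

\begin{lemma}[{\cite[Section 3.1]{CDMRS}}]\label{lem:chord}
Let $u$ be a nonzero vector and $j$ a positive integer. A simple plane curve joining a point $q$ to $q+ju$ intersects its translation by $u$.
\end{lemma}

Here is the seeded version of the principle that pattern overlap implies runaway growth.

\begin{lemma}\label{lem:overlap}
Let $u\neq0$ and $c\in\Z$. Let $I$ be a suffix of $P$ whose first tile lies in a column $d$ with $0\leq d<c-2R$. Let $B$ be empty, or a path in $x\geq c$ that starts at a tile of $I$ and agrees with $P$. Put $H=I\cup B$. Suppose that whenever two positions of $H$ differ by $u$, they hold the same tile type and at least one of them lies in $x\geq c$. Then no two positions of $H$ differ by $u$.
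\end{lemma}

\begin{proof}
Suppose otherwise, and assume $u_x\geq0$. List the tiles of $I$ in order, followed by the remaining tiles of $B$ in order. Every initial segment of this list is connected. Let $H'$ be the shortest initial segment containing two positions $q$ and $q+u$, and let $H^\circ$ be $H'$ without its last tile, which is at one of these two positions.

The set $H^\circ$ is connected and disjoint from $H^\circ+u$. By Lemma~\ref{lem:chord}, the sets $H^\circ+ju$ for $j\in\Z$ are pairwise disjoint. Since $q$ and $q+u$ hold the same type, their union contains every $H'+ju$.

Join $q$ to $q+u$ by a path $A$ in $H'$. If both positions are on $I$, use $I$. Otherwise go along $I$ or $B$ from each of them to the first tile of $B$, and erase loops. In either case $A$ lies in $x\geq\min(x(q),c)-R$. The paths $A,A+u,A+2u,\dots$ form an infinite periodic path that agrees with $H'$. Since $x(q+u)\geq c$, all of them after the first lie in $x\geq c-R$. The seed and the part of $P$ before $I$ lie in $x<c-R$ and agree with $H'$. So all these tiles form a producible assembly, and $\calT$ runs away, a contradiction.
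\end{proof}

Put $c_s=90Rs$, and let $M_s$ be the set of columns from $c_s+30R$ to $c_s+60R$. Let $k$ be the largest integer with $c_{k+1}\leq x(z)$. Our goal is to bound $k$, so assume $k\geq1$. Below, indices lie in $\{1,\dots,k\}$, and all vectors satisfy $|u_x|\leq9R$.

\begin{definition}
A vector $u$ is \emph{live at $s$} if some producible path lies in $x\leq c_s$ up to and including some tile, and from that tile on is a suffix of $P+u$. It is \emph{apart at $s$} if $P$ and $P+u$ have no common position in $x\geq c_s$.
\end{definition}

Both properties persist as $s$ increases. The zero vector is always live and never apart. If $u$ is live at $s$, then $P+u$ agrees with $P$ in $x>c_s+R$. We can also \emph{graft}: suppose $P[..p]$ continues to a path by a path $B$ that starts at $p$ and lies in $x\geq c_s+20R$. Then the path witnessing that $u$ is live at $s$, cut at $p+u$ and continued by $B+u$, is producible.

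Next we define the two sides of $P$. Draw a horizontal ray from the west to the last west record, or to a westernmost seed tile if there is no west record, and continue through $\sigma\cup P$ to $z$. This curve coincides with $P$ in $x\geq0$. It divides the rest of the half-plane $x\leq x(z)$ into \emph{upper} and \emph{lower} points. If $u$ is apart at $s$, then the tiles of $P+u$ in the columns from $c_s+R$ to $x(z)-R$ all lie on one side, because the subpath between two of them stays in $c_s\leq x\leq x(z)$. We call $u$ \emph{upper} or \emph{lower} accordingly.

\begin{lemma}\label{lem:contact}
If $w$ is live at $s$ and not apart at $s+1$, then $|w_x|\leq3R$, and two tiles of $P$ in $M_s$ have the same type and positions differing by $w$.
\end{lemma}

\begin{proof}
Assume $w\neq0$. Let $I$ be a suffix of $P$ starting in column $c_s+40R$. Then $I+w$ agrees with $I$, and the two overlap because $w$ is not apart at $s+1$. By Lemma~\ref{lem:overlap} with $c=c_s+42R+1$, some two positions of $I$ differing by $w$ are both west of column $c$. They lie in the columns from $c_s+39R$ to $c_s+42R$.
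\end{proof}

\begin{lemma}\label{lem:sum}
Let $u$ and $w$ be live at $s$, with $|u_x|\leq6R$.
\begin{enumerate}
\item[(a)] If $w$ is not apart at $s+1$, then $u+w$ and $u-w$ are live at $s+1$.
\item[(b)] If $u$ is apart at $s$ and $w$ is not apart at $s+2$, then $u+w$ and $u-w$ are apart at $s+2$, on the same side as $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be $w$ or $-w$.

(a) By Lemma~\ref{lem:contact}, $P$ and $P+t$ share a tile $p$ in $M_s$. The suffix of $P+t$ from $p$ lies in $x\geq c_s+29R$ and agrees with $P$; for $t=-w$, translate by $w$ to see this. Let $p'$ be its last tile on $P[..p]$. Following $P$ to $p'$ and then following $P+t$ gives a path. Grafting it onto the witness for $u$ shows that $u+t$ is live at $s+1$.

(b) By (a), $u+t$ and $u-t$ are live at $s+1$. By Lemma~\ref{lem:contact}, $P$ and $P+t$ share a tile $p$ in $M_{s+1}$. Let $B$ be the suffix of $P+t$ from $p$, which agrees with $P$, and let $I$ be a suffix of $P$ starting in column $c_s+40R$.

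Consider two positions of $I\cup B$ differing by $u$. Since $u$ is apart at $s$, they are not both on $I$, and not both on $B$. If one is on each, they hold the same type, because $P+u+t$ and $P+u-t$ agree with $P$ in $x>c_{s+1}+R$. Lemma~\ref{lem:overlap} with $c=c_{s+1}$ shows that there is no such pair. So $B+u$ misses $P$. It starts at the tile $p+u$ of $P+u$, and it contains all tiles of $P+u+t$ in $x\geq c_{s+2}$. This proves (b).
\end{proof}

The next lemma supplies a new translation in each $M_s$.

\begin{lemma}\label{lem:fork}
For each $s<k$ there is a difference $v$ of two positions of $P$, with $1\leq v_x\leq n$, such that for each $s'>s$ some $t\in\{v,-v\}$ has the following properties. Here $u$ is any vector that is live at $s$ and has $|u_x|\leq6R$.
\begin{enumerate}
\item[(a)] The vector $u+t$ is live at $s'$. In particular, so is $t$.
\item[(b)] Suppose $s'<k$ and one of $v,-v$ is apart at $s'-1$. Then $t$ is apart at $s'$ and upper. If $u$ is apart at $s$ and lower, then $u+t$ is apart at $s'+1$ and lower.
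\end{enumerate}
By symmetry, the lemma also holds with ``upper'' and ``lower'' exchanged.
\end{lemma}

\begin{proof}
For each of the $n+1$ columns $c$ from $c_s+30R$ to $c_s+30R+n$, the highest edge of $P$ on $x=c-\frac12$ starts a supported fence ending at $z$. Two of these fences, $F$ and $F'$, have first tiles $a$ and $a+v$ of the same type, with $1\leq v_x\leq n$. The lower points with $x<x(z)$ form a connected set that misses both curves, so none of them lies in $E(F)$ or $E(F')$.

Apply Lemma~\ref{lem:meet} to $E(F)$, $E(F')-v$ and the lowest edge of the ray of $a$. Follow the resulting boundary from $a$, away from the gate, until it first meets one of the two south rays. This gives a simple lattice curve $K$ made of edges of $F$ and $F'-v$, which reaches $x\geq x(z)-n$.

The curve $K$ carries a path of tiles starting with $a$. Indeed, suppose a prefix has been tiled. It can be grown in $E(F)$, and its translation by $v$ can be grown in $E(F')$. So it agrees with both $P$ and $P-v$, and whichever of these contains the next edge supplies the next tile.

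Put $d=c_{s'}-30R$, and let $p$ be the first tile of $K$ in column $d$. If $p$ is on $P-v$, put $t=-v$ and $J=K[..p]$. Otherwise put $t=v$ and $J=K[..p]+v$. In both cases $J$ starts at a tile $b\in\{a,a+v\}$ and continues $P[..b]$ to a producible path. It has no lower point, it agrees with $P+t$, and it ends on $P+t$. The suffix of $P+t$ from that end lies in $x\geq d-R$, so it misses $\sigma\cup P[..b]$. Let $p'$ be the last tile of this suffix on $J$. Let $B$ follow $J$ to $p'$ and then follow $P+t$ to its end. Then $B$ lies in $x\geq c_s+29R$ and continues $P[..b]$ to a producible path. Grafting proves (a).

Under the hypothesis of (b), $P+t$ misses $P$ in $x\geq c_{s'-1}+n$. So $p'$ is upper, $t$ is apart at $s'$ and upper, and $B$ has no lower tile in $x\leq x(z)-R$.

Now let $u$ be apart at $s$ and lower. The path $B+u$ starts at the lower tile $b+u$. We claim that it does not meet $P$ before first reaching column $x(z)-8R$. Otherwise let $B'$ be the shortest prefix of $B$ such that $B'+u$ ends at a position of $P$. All earlier tiles of $B'+u$ are lower. Its last tile agrees with $P$, since $B'+u$ can be grown by grafting. Let $I$ be a suffix of $P$ starting in column $c_s+15R$, and put $H=I\cup B'$. No tile of $H$ is lower.

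Suppose $q$ and $q+u$ are positions of $H$. If $q$ were on $I$, then $q+u$ would not be on $P$, as $u$ is apart at $s$. It would then be on $B'$ and be lower, which is impossible. So $q$ is on $B'$, and it must be the last position of $B'$. Thus there is exactly one such pair, and its two positions hold the same type. This contradicts Lemma~\ref{lem:overlap} with $c=c_s+20R$, proving the claim.

By the claim, all tiles of $P+u+t$ in $M_{s'}$ and in $M_k$ are lower. By (a) and Lemma~\ref{lem:contact}, $u+t$ is apart at $s'+1$, and it is lower.
\end{proof}

Let $h$ be the difference between the highest and lowest rows of $P$. We measure the offset of a translation by a linear function.

\begin{lemma}\label{lem:slope}
There is a function $\varphi(u)=u_y-\alpha u_x$, with $|\alpha|\leq h+1$, that is positive on upper vectors and negative on lower vectors. It satisfies $|\varphi(u)|\geq1/(162R^2)$ for every nonzero integer vector with $|u_x|\leq9R$.
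\end{lemma}

\begin{proof}
Let $f(x)$ be the row of the lowest tile of $P$ in column $x$. Let $\mathcal U$ be the set of integer vectors with $|u_x|\leq9R$ such that
\begin{equation}\label{eq:above}
f(x)-f(x-u_x)<u_y\qquad\text{for all }x\in M_k .
\end{equation}
Points below the lowest tile of $P$ in a column are lower, so every upper vector is in $\mathcal U$. Now let $u$ be lower. In a column $x\in M_k$, the highest tile of $P+u$ is below the highest tile of $P$. So in column $x-u_x$ the highest tile of $P-u$ is above that of $P$, and is upper. As $P-u$ misses $P$ in $x\geq c_k+9R$, all its tiles in $M_k$ are upper. Hence $-u\in\mathcal U$.

Take $u,w\in\mathcal U$ with $u_x>0>w_x$. From any column $x\in M_k$, at least one of $x-u_x$ and $x-w_x$ is in $M_k$. So there is a closed walk in $M_k$ with $i$ steps of the first kind and $j$ of the second, where $iu_x=-jw_x>0$. Summing~\eqref{eq:above} along it gives $iu_y+jw_y>0$, that is, $u_y/u_x>w_y/w_x$.

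Both $(1,h+1)$ and $(-1,h+1)$ are in $\mathcal U$. Let $\alpha$ be the midpoint between the largest ratio $w_y/w_x$ with $w\in\mathcal U$ and $w_x<0$, and the next larger fraction with denominator at most $9R$. Then $|\alpha|\leq h+1$ and $\varphi$ is positive on $\mathcal U$; for $u_x=0$ this is immediate from~\eqref{eq:above}. Distinct fractions with denominators at most $9R$ differ by at least $1/(81R^2)$, which gives the lower bound.
\end{proof}

A translation may keep touching $P$ for a long time before it separates. The next lemma shows that its offset is then correspondingly small.

\begin{lemma}\label{lem:double}
Let $w$ be live at $s$ and not apart at $s+3i+2$, where $i\geq0$. Then $2^i|w_x|\leq3R$. If $u$ is live and apart at $s$ and $|u_x|\leq6R$, then $2^i|\varphi(w)|<|\varphi(u)|$.
\end{lemma}

\begin{proof}
We show by induction on $j\leq i$ that $w_j=2^jw$ is live at $s+j$ and not apart at $s_j=s+3i+2-2j$. Suppose this holds for some $j<i$. By Lemmas~\ref{lem:contact} and~\ref{lem:sum}(a), $2w_j$ is live at $s+j+1\leq s_j-2$, and its horizontal component has size at most $6R$. If $2w_j$ were apart at $s_j-2$, then Lemma~\ref{lem:sum}(b) would make $2w_j-w_j=w_j$ apart at $s_j$. This completes the induction.

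Thus $2^iw$ is live at $s+i$ and not apart at $s+i+2$. Lemma~\ref{lem:contact} gives the first assertion. By Lemma~\ref{lem:sum}(b), both numbers $\varphi(u)\pm2^i\varphi(w)$ have the sign of $\varphi(u)$, which gives the second.
\end{proof}

\begin{theorem}\label{thm:translations}
We have $k=O(\log(m+h))$, and hence $x(z)=O(m\log(m+h))$.
\end{theorem}

\begin{proof}
Let $\ell$ be the least integer with $2^\ell>3R$. By Lemma~\ref{lem:double}, a vector $w$ with $w_x\neq0$ that is live at $s$ is apart at $s+3\ell+2$, provided this index is at most $k$.

A \emph{stage} is a pair $(s,u)$ where $u$ is live and apart at $s$, and is a difference of two positions of $P$ with $|u_x|\leq n$. Every stage satisfies
\begin{equation}\label{eq:range}
\frac1{162R^2}\leq|\varphi(u)|\leq(n+1)(h+1).
\end{equation}
We may assume $k\geq3\ell+4$. Then Lemma~\ref{lem:fork}(a), with $s=1$ and $s'=2$, yields a stage with index $3\ell+4$.

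Let $u$ be live and apart at $s$, with $|u_x|\leq2n$ and $s+3\ell+6\leq k$. We claim that one of the following holds.
\begin{enumerate}
\item[(A)] For some $i\geq1$ there is a stage $(s+3i+6,t)$ with $|\varphi(t)|<2^{-i}|\varphi(u)|$.
\item[(B)] There is a stage $(s+8,t)$ such that $u+t$ is live and apart at $s+8$, and $|\varphi(u)|=|\varphi(t)|+|\varphi(u+t)|$.
\end{enumerate}
By symmetry assume that $u$ is lower, and take $v$ from Lemma~\ref{lem:fork}. Some $w\in\{v,-v\}$ is live at $s+1$, and hence apart at $s+3\ell+3$. If $w$ is not apart at $s+6$, let $i\geq1$ be largest such that $w$ is not apart at $s+3i+3$. Lemma~\ref{lem:double} gives (A) with $t=w$. Otherwise apply Lemma~\ref{lem:fork} with $s'=s+7$. Then $t$ is upper while $u$ and $u+t$ are lower, which gives (B).

Now take a stage $(s,u)$ with $s+3\ell+14\leq k$, and apply the claim. If (B) holds, apply it again to $u+t$ at $s+8$. If (B) holds both times, with vectors $t$ and $t'$, then $|\varphi(t)|+|\varphi(t')|<|\varphi(u)|$, so one of them has less than half the offset of $u$. In every case we obtain an integer $i\geq1$ and a stage $(s',u')$ with
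\[
s<s'\leq s+17i\qquad\text{and}\qquad|\varphi(u')|\leq2^{-i}|\varphi(u)|.
\]
Repeat this until the index exceeds $k-3\ell-14$. By~\eqref{eq:range},
\[
k\leq6\ell+18+17\log_2\bigl(162R^2(n+1)(h+1)\bigr).
\]
Finally, $x(z)<c_{k+2}=4500m(k+2)$.
\end{proof}

\subsection{Implication for self-assembly}\label{sec:main}

We now drop the standing assumptions and prove the main theorem. Distances are in the maximum norm.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\calT=(T,\sigma,1)$ be a tile assembly system and put $m=|T|+|\sigma|$. If a producible path $P$ has a tile at distance more than $Cm\log m$ from the seed, then $P$ is fragile or $\calT$ has an infinite, ultimately periodic producible path.
\end{theorem}

\begin{proof}
Suppose $P$ is reliable and $\calT$ does not run away. Fix a seed position $o$, and let $D$ be the largest distance from $o$ to a tile of $P$. We may assume $D>|\sigma|$. Cut $P$ at its first tile $z$ at distance $D$, and rotate the system so that $z$ is $D$ columns east of $o$. The standing assumptions now hold, with $h\leq2D$. In the coordinates of Section~\ref{sec:retreats} we have $x(o)\geq-3m$. So Theorem~\ref{thm:translations} gives $D=O(m\log(m+D))$, which implies $D=O(m\log m)$.
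\end{proof}

\begin{cor}
Among temperature-1 systems with at most $n$ tile types, a single seed tile, and only finite terminal assemblies, the largest diameter of a producible path contained in every terminal assembly is $\Theta(n\log n)$.
\end{cor}

\begin{proof}
Such a system has no infinite producible path, so Theorem~\ref{thm:main} gives the upper bound. Meunier and Regnault~\cite{MR19} construct such systems with a common path of width $\Theta(n\log n)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Formal definition of the noncooperative tile assembly model}\label{sec:formal}

A \emph{tile type} assigns a \emph{glue}, consisting of a label and a nonnegative integer strength, to each of the four sides of a unit square. Types may be translated but not rotated. Two tiles at adjacent positions of $\Z^2$ \emph{bind} if their facing glues are equal and have positive strength.

An \emph{assembly} over a finite set $T$ of types is a nonempty partial function $\beta:\Z^2\dashrightarrow T$ with connected domain. Its \emph{binding graph} has the tiles of $\beta$ as vertices and the pairs that bind as edges. A \emph{temperature-1 tile assembly system} is a triple $\calT=(T,\sigma,1)$, where $\sigma$ is a finite assembly with connected binding graph. We write $|\sigma|$ for its number of tiles.

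An \emph{attachment} adds one tile, at an empty position, that binds to a tile already present. An assembly is \emph{producible} if it is the union of a finite or infinite sequence of assemblies that starts with $\sigma$ and proceeds by attachments. Equivalently, it extends $\sigma$ and has a connected binding graph. A producible assembly is \emph{terminal} if it admits no attachment, and $\calT$ is \emph{directed} if it has exactly one terminal assembly. A producible path is \emph{reliable} if all its tiles belong to every terminal assembly, and \emph{fragile} otherwise.

\end{document}
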